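\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\Var{\mathrm{Var}}
\def\Osc{\mathrm{Osc}}

\begin{document}

\title[Cheeger constant and random contractions]{On the Cheeger constant of log-concave measures: a proof by random contractions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Cattiaux and Guillin's form of E. Milman's theorem: for a log-concave measure, a weak $(1,+\infty)$ Poincar\'e inequality implies Cheeger's inequality, with explicit dimension free constants. Earlier proofs go through the regularity of isoperimetric minimizers or through a needle decomposition. We replace these tools by the optional stopping theorem, applied to the Langevin flow started from the past. The constants are improved by a factor $4/\pi$.
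\end{abstract}

\maketitle

\section{\bf Introduction and overview.}\label{Intro}

Throughout, $|\cdot|$ is the euclidean norm on $\R^n$ and $\nu(dx)=e^{-V(x)}\,dx$ is a probability measure. It is called log-concave when $V:\R^n\to\R\cup\{+\infty\}$ is convex. We write $\nu(f)$, $m_\nu(f)$ and $\Var_\nu(f)$ for the mean, a median and the variance of $f$, and $\Osc(f)=\sup f-\inf f$. Recall that medians minimize $c\mapsto\nu(|f-c|)$. The Cheeger constant $C'_C(\nu)$ is the smallest constant for which
\begin{equation}\label{eqcheeger}
\nu(|f-m_\nu(f)|)\leq C'_C(\nu)\,\nu(|\nabla f|)
\end{equation}
holds for every Lipschitz $f$. The Poincar\'e constant of $\nu$ is at most $4\,C'_C(\nu)^2$.
\medskip

For log-concave $\nu$, E. Milman \cite{Mil1} discovered that, up to a universal factor, it suffices to check \eqref{eqcheeger} with $\|\nabla f\|_\infty$ in place of $\nu(|\nabla f|)$. This is a basic tool in the study of the Kannan-Lov\'asz-Simonovits conjecture (see \cite{KL}, and \cite{BKL} for a recent proof of the conjecture). Cattiaux and Guillin \cite[Theorem 2.11]{CG} showed that one can also allow an error term $s\,\Osc(f)$ with $s<\frac12$, or $s\,\Var_\nu(f)^{1/2}$ with $s<1$, and they made the constants explicit. Their transference principles are built on this theorem, which is the one we prove here.

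The proofs in \cite{Mil1,CG} have two parts. A semi-group argument of Ledoux \cite{Led1,Led2} bounds from below the boundary measure of sets of measure $\frac12$. Smaller sets are then handled by the concavity of the isoperimetric profile. The second part is the deep one, since it is derived from the existence and regularity of isoperimetric minimizers (see \cite[Theorem 1.8 and Appendix]{Mil1}). Minimizers are also used in \cite{Mil2}. The semi-group proofs in \cite{Led3} avoid them under the stronger assumption that concentration is at least exponential. Another route is Klartag's needle decomposition \cite{Kla}, see also \cite[Section 3.2]{KL}. There one has to disintegrate $\nu$ along the rays of an $\mathbb L^1$ optimal transport, and to show that the conditional measures are log-concave.
\medskip

We shall see that the diffusion used in the first part also takes care of the second one. Start it at time $-t$ from $x$, and call $\Phi_t(x)$ its position at time $0$. The random map $\Phi_t$ is a contraction and preserves $\nu$ on average. As a result the measure of $\Phi_t^{-1}(A)$ is a continuous martingale, while its boundary measure can only decrease on average. When $V$ is uniformly convex the martingale ends at $0$ or $1$, so that from $\nu(A)\leq\frac12$ it reaches $\frac12$ with probability $2\nu(A)$. Stopping at this time gives a bound which is linear in $\nu(A)$. We run this argument directly on smooth functions, so that neither boundary measures nor the co-area formula are needed. The proof only uses textbook facts on diffusions and martingales, and Pr\'ekopa's theorem that a convolution of log-concave densities is log-concave.

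Several ingredients are classical. The contraction property is synchronous coupling. The martingale is the one which defines the statistical equilibrium of a stochastic flow (Le Jan \cite{LJ}, after Furstenberg), and starting from the past is also the principle of \cite{PW}. Lemma \ref{lemcentered} below is Ledoux's argument as used in \cite{Mil1,CG}, with the gradient bound of \cite{BL}. Measure valued martingales were brought to this subject by Eldan \cite{Eld}, whose process multiplies $\nu$ by gaussian factors. Random sets whose measure is a martingale appear in \cite{MP}. What is new, to our knowledge, is the stopping argument of Proposition \ref{propstop}.

Section \ref{secproof} contains the whole proof. Section \ref{seccons}, which is not needed for it, discusses the constant and shows that the same argument proves the concavity of the isoperimetric profile for regular potentials.
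\bigskip

\section{\bf Revisiting Cattiaux and Guillin's theorem.}\label{secproof}

\subsection{The flow started from the past.}\label{subsecflow}

\begin{definition}\label{defreg}
We call $\nu$ regular if $V$ is $C^\infty$ on $\R^n$, each of its derivatives of order at least $2$ is bounded, and $Hess(V)\geq\rho\,Id$ for some $\rho>0$. We denote by $\A$ the set of bounded $C^\infty$ functions each of whose derivatives is bounded.
\end{definition}

Let $\nu$ be regular (the value of $\rho$ will not enter the final bounds). Let $(B_u)_{u\in\R}$ be a two-sided standard Brownian motion in $\R^n$. For $u\leq v$ define $X_{u,v}(x)$ by
\begin{equation}\label{eqflow}
X_{u,v}(x)=x+\sqrt2\,(B_v-B_u)-\int_u^v\nabla V(X_{u,w}(x))\,dw\,.
\end{equation}
As $\nabla V$ is Lipschitz, this equation has a unique solution for each path of $B$, and $X_{u,w}=X_{v,w}\circ X_{u,v}$. The associated semi-group is $P_tf(x)=\E(f(X_{0,t}(x)))$, with generator $L=\Delta-\nabla V\cdot\nabla$.

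Differentiating \eqref{eqflow} in $x$ and using Gronwall's lemma, each derivative of $X_{u,v}$ is bounded by a deterministic constant when $v-u$ stays bounded. Hence $\A$ is stable under $f\mapsto f\circ X_{u,v}$ and under $P_t$. For $f,g\in\A$, It\^o's formula and an integration by parts give the usual identities
$$\partial_tP_tf=P_tLf=LP_tf\,,\qquad\nu(g\,Lf)=-\,\nu(\nabla g\cdot\nabla f)\,.$$
In particular $\nu$ is invariant under $P_t$. For $t\geq0$ we set
$$\Phi_t=X_{-t,0}\,,\qquad\F_t=\sigma(B_u-B_0\;;\;-t\leq u\leq0)\,.$$
Since $\Phi_t$ has the same law as $X_{0,t}$, we also have $P_tf=\E(f\circ\Phi_t)$.

\begin{lemma}\label{lemflow}
Let $\nu$ be regular.
\begin{enumerate}
\item The map $\Phi_t$ is $e^{-\rho t}$-Lipschitz.
\item If $h$ is bounded and continuous, $t\mapsto\nu(h\circ\Phi_t)$ is a continuous $(\F_t)$-martingale starting from $\nu(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
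(1) The noise cancels in $D_v=X_{-t,v}(x)-X_{-t,v}(y)$, and the convexity assumption gives $\frac{d}{dv}|D_v|^2\leq-2\rho\,|D_v|^2$.

(2) Write $\Phi_{t+u}=\Phi_t\circ\Psi$ with $\Psi=X_{-t-u,-t}$. The map $\Phi_t$ is $\F_t$-measurable, while $\Psi$ is independent of $\F_t$ and distributed as $X_{0,u}$. By invariance,
$$\E\big(\nu(h\circ\Phi_{t+u})\,\big|\,\F_t\big)=\nu\big(P_u(h\circ\Phi_t)\big)=\nu(h\circ\Phi_t)\,.$$
Next, $|\Phi_{t+u}(x)-\Phi_t(x)|\leq|\Psi(x)-x|$ by (1). According to \eqref{eqflow}, Gronwall's lemma and the continuity of $B$, the right hand side goes to $0$ with $u$, locally uniformly in $t$. So $t\mapsto\Phi_t(x)$ is continuous for every $x$, and we conclude by dominated convergence.
\end{proof}
\medskip

\subsection{From centered functions to all functions.}\label{subsecstop}

We consider the weak $(1,+\infty)$ Poincar\'e inequality
\begin{equation}\label{eqweak}
\nu(|f-m_\nu(f)|)\leq\beta\,\|\nabla f\|_\infty+s\,\Osc(f)\qquad\textrm{for all }f\in\A\,,
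\end{equation}
where $0\leq s<\frac12$. It forces $\beta>0$, as one sees with $f=\tanh(k(x_1-m_\nu(x_1)))$ for large $k$. Put
$$\delta=\frac12-s\,,\qquad r=\frac\beta\delta\,,\qquad J(g)=\nu\left(1-g^2+r\,|\nabla g|\right)\,.$$
For $|g|\leq1$, the functional $J(g)$ serves as a smooth substitute for the boundary measure of $\{g>0\}$.

\begin{lemma}\label{lemcentered}
Let $\nu$ be regular and satisfy \eqref{eqweak}. If $g\in\A$, $|g|\leq1$ and $\nu(g)=0$, then $J(g)\geq\delta$.
\end{lemma}

\begin{proof}
Lemma \ref{lemflow} (1) gives $|\nabla P_uf|\leq P_u(|\nabla f|)$. Differentiating $u\mapsto P_u((P_{t-u}g)^2)$ and using Jensen's inequality, we get for all $t>0$
$$1\geq P_t(g^2)-(P_tg)^2=2\int_0^tP_u\left(|\nabla P_{t-u}g|^2\right)du\geq2t\,|\nabla P_tg|^2\,.$$
Thus $\|\nabla P_tg\|_\infty\leq1/\sqrt{2t}$. Now take $t=r^2/2$. On one hand
$$\nu(g^2)-\nu(g\,P_tg)=\int_0^t\nu(\nabla g\cdot\nabla P_ug)\,du\leq\nu(|\nabla g|)\int_0^t\frac{du}{\sqrt{2u}}=r\,\nu(|\nabla g|)\,.$$
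On the other hand, let $c=m_\nu(P_tg)$. Since $\nu(g)=0$ and $|g|\leq 1$, \eqref{eqweak} applied to $P_tg$ yields
$$\nu(g\,P_tg)=\nu(g\,(P_tg-c))\leq\nu(|P_tg-c|)\leq\frac\beta r+2s=1-\delta\,.$$
Adding both inequalities gives the result.
\end{proof}

The next statement removes the centering. It takes the place of the concavity of the isoperimetric profile.

\begin{proposition}\label{propstop}
Let $\nu$ be regular and satisfy \eqref{eqweak}. If $g\in\A$ and $|g|\leq1$, then
$$J(g)\geq\delta\,\big(\nu(|g|)-|\nu(g)|\big)\,.$$
\end{proposition}

\begin{proof}
Let $h=1-g^2+r|\nabla g|\geq0$. Consider the bounded continuous martingales and the stopping time
$$M_t=\nu(g\circ\Phi_t)\,,\qquad N_t=\nu(h\circ\Phi_t)\,,\qquad\tau=\inf\{t\geq0\;;\;M_t=0\}\,.$$
Since $\Phi_t$ is $1$-Lipschitz, $|\nabla(g\circ\Phi_t)|\leq|\nabla g|\circ\Phi_t$, and so $N_t\geq J(g\circ\Phi_t)$. On $\{\tau<+\infty\}$ the function $g\circ\Phi_\tau$ is centered, hence $N_\tau\geq\delta$ by Lemma \ref{lemcentered}. Optional stopping gives, for all $T>0$,
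$$J(g)=N_0=\E(N_{\tau\wedge T})\geq\delta\;\Prob(\tau\leq T)\,.$$
It remains to bound this probability from below. By continuity $M$ does not change sign before $\tau$, so that $\E(|M_{\tau\wedge T}|)=|\E(M_{\tau\wedge T})|=|\nu(g)|$. Since $|M_T|\leq|M_{\tau\wedge T}|+\mathbf 1_{\tau\leq T}$, we obtain
$$\Prob(\tau\leq T)\geq\E(|M_T|)-|\nu(g)|\,.$$
Finally $\E(\nu(|g|\circ\Phi_T))=\nu(|g|)$, and by Lemma \ref{lemflow} (1)
$$\big|\nu(|g|\circ\Phi_T)-|M_T|\big|\leq\nu(|g\circ\Phi_T-M_T|)\leq e^{-\rho T}\,\|\nabla g\|_\infty\iint|x-y|\,\nu(dx)\,\nu(dy)\,.$$
Hence $\E(|M_T|)\to\nu(|g|)$ as $T\to+\infty$.
\end{proof}
\medskip

\subsection{Cheeger's inequality.}\label{subsecmain}

Here is \cite[Theorem 2.11]{CG}. The bounds stated there are $4/\pi$ times the following ones.

\begin{theorem}\label{thmmain}
Let $\nu$ be a log-concave probability measure on $\R^n$.
\begin{enumerate}
\item Suppose that $0\leq s<\frac12$ and that all bounded Lipschitz functions $f$ satisfy
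$$\nu(|f-m_\nu(f)|)\leq\beta\,\|\nabla f\|_\infty+s\,\Osc(f)\,.\qquad\textrm{Then}\quad C'_C(\nu)\leq\frac{\beta}{(\frac12-s)^2}\,.$$
\item Suppose that $0\leq s<1$ and that all bounded Lipschitz functions $f$ satisfy
$$\nu(|f-m_\nu(f)|)\leq\beta\,\|\nabla f\|_\infty+s\,\Var_\nu(f)^{\frac12}\,.\qquad\textrm{Then}\quad C'_C(\nu)\leq\frac{4\,\beta}{(1-s)^2}\,.$$
\end{enumerate}
Both conclusions remain true if the assumptions are made with $\nu(f)$ instead of $m_\nu(f)$.
\end{theorem}

\begin{proof}
An assumption with the mean implies the same one with the median. Since $\Var_\nu(f)^{1/2}\leq\frac12\,\Osc(f)$, (2) follows from (1) applied with $s/2$. It is thus enough to prove that \eqref{eqweak} implies
\begin{equation}\label{eqgoal}
\nu(|f-m_\nu(f)|)\leq\frac{\beta}{\delta^2}\;\nu(|\nabla f|)\,.
\end{equation}
As $\nu$ has a density, truncation and mollification allow us to assume that $f\in\A$.
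\smallskip

Suppose first that $\nu$ is regular. For $\varepsilon>0$ and $a\in\R$ let $g_a=\tanh((f-a)/\varepsilon)\in\A$. At every point,
$$\int_\R(1-g_a^2)\,da=2\varepsilon\qquad\textrm{and}\qquad|\nabla g_a|=\frac{1-g_a^2}{\varepsilon}\,|\nabla f|\,.$$
Integrating Proposition \ref{propstop} with respect to $a$ therefore gives
$$2\varepsilon+2r\,\nu(|\nabla f|)\geq\delta\int_\R\big(\nu(|g_a|)-|\nu(g_a)|\big)\,da\,.$$
The integrand is non-negative and tends to $2\min(\nu(f>a),\nu(f<a))$ as $\varepsilon\to0$. This minimum equals $\nu(f>a)$ for $a>m_\nu(f)$ and $\nu(f<a)$ for $a<m_\nu(f)$, so its integral is $\nu(|f-m_\nu(f)|)$. By Fatou's lemma $r\,\nu(|\nabla f|)\geq\delta\,\nu(|f-m_\nu(f)|)$, which is \eqref{eqgoal}.
\smallskip

Now let $\nu$ be any log-concave probability measure. Condition it on a large ball, convolve with a gaussian measure of small covariance $\sigma^2Id$, multiply by $e^{-\rho|x|^2/2}$ with a small $\rho>0$, and normalize. The resulting measure $\mu$ is regular. Indeed, after the convolution the potential is convex by Pr\'ekopa's theorem. It is also equal to $|x|^2/(2\sigma^2)$ minus the log-Laplace transform of a compactly supported measure. The derivatives of this transform are cumulants of probability measures carried by a fixed ball, hence are bounded.

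Each step changes the density by as little as we wish in $\mathbb L^1(dx)$, so that $\eta=\sup_A|\mu(A)-\nu(A)|$ can be made arbitrarily small. For bounded $\varphi$ we have $|\mu(\varphi)-\nu(\varphi)|\leq\eta\,\Osc(\varphi)$. Taking $\varphi=|f-c|$ and minimizing in $c$, we get for all $f\in\A$
$$\big|\mu(|f-m_\mu(f)|)-\nu(|f-m_\nu(f)|)\big|\leq\eta\,\Osc(f)\,.$$
Thus $\mu$ satisfies \eqref{eqweak} with $s+\eta$ in place of $s$. For $\eta<\delta$ the regular case gives
$$\mu(|f-m_\mu(f)|)\leq\frac{\beta}{(\delta-\eta)^2}\;\mu(|\nabla f|)\,,$$
and \eqref{eqgoal} follows by letting $\eta\to0$ with $f$ fixed.
\end{proof}
\bigskip

\section{\bf Some remarks and a consequence.}\label{seccons}

\subsection{About the constant.}

The case $s=0$ of Theorem \ref{thmmain} is E. Milman's theorem, in the form
$$C'_C(\nu)\leq4\,\sup\left\{\nu(|f-m_\nu(f)|)\;;\;f\textrm{ is $1$-Lipschitz}\right\}\,.$$

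\begin{remark}\label{remsharp}
For every $s$, the bound in Theorem \ref{thmmain} (1) is optimal up to a factor $2$. Let $\nu$ be uniform on $[0,1]$, so that $C'_C(\nu)=\frac12$. If $f$ is $K$-Lipschitz, so is its non-decreasing rearrangement $f^*$ on $[0,1]$. Cutting the integral at $u=\delta=\frac12-s$, we find
$$\nu(|f-m_\nu(f)|)=\int_0^{1/2}\left(f^*(\tfrac12+u)-f^*(\tfrac12-u)\right)du\leq\delta^2K+s\,\Osc(f)\,.$$
So $\beta=\delta^2$ is admissible, and the theorem gives $C'_C(\nu)\leq1$. \hfill$\diamondsuit$
\end{remark}
\medskip

\subsection{Concavity of the isoperimetric profile.}

For a Borel set $A$, with open $\varepsilon$-neighborhood $A^\varepsilon$, put
$$\nu^+(A)=\liminf_{\varepsilon\to0}\frac{\nu(A^\varepsilon\setminus A)}{\varepsilon}\,,\qquad Is_\nu(u)=\inf\{\nu^+(A)\;;\;\nu(A)=u\}\,.$$
For regular measures, the stopping argument also proves the result that it was designed to avoid.

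\begin{proposition}\label{propconcave}
If $\nu$ is regular, $Is_\nu$ is concave on $]0,1[$.
\end{proposition}

\begin{proof}
Let $\nu_t$ be the image of $\nu$ under $\Phi_t$. The computation in Lemma \ref{lemflow} shows that $\nu_t(h)$ is a martingale for every $\nu$-integrable Borel function $h$. We first check that $\nu_t(A)$ is continuous and tends to $0$ or $1$.

Solving \eqref{eqflow} backwards, we see that $\Phi_t$ is a diffeomorphism whose inverse $Y_t$ satisfies $Y_t(y)=y+\sqrt2\,(B_{-t}-B_0)+\int_0^t\nabla V(Y_w(y))\,dw$. By Liouville's formula $\nu_t$ has density $\exp(-V(Y_t)+\int_0^t\Delta V(Y_w)\,dw)$, which is continuous in $t$. So $t\mapsto\nu_t(A)$ is continuous by Scheff\'e's lemma.

The barycenter of $\nu_t$ is a martingale bounded in $\mathbb L^2$, and thus converges almost surely to some $Z$. By Lemma \ref{lemflow} (1), $\nu_t(h)\to h(Z)$ for bounded Lipschitz $h$. Hence $\nu_t$ is the conditional law of $Z$ given $\F_t$, and $\nu_t(A)\to\mathbf 1_A(Z)$ almost surely by L\'evy's zero-one law.

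Now let $0<a<u<b<1$ and $\nu(A)=u$. The exit time $\tau$ of $\nu_t(A)$ from $]a,b[$ is almost surely finite, and $\nu_\tau(A)\in\{a,b\}$ has mean $u$. Since $\Phi_\tau$ is $1$-Lipschitz, $(\Phi_\tau^{-1}(A))^\varepsilon\subset\Phi_\tau^{-1}(A^\varepsilon)$, so that
$$Is_\nu(\nu_\tau(A))\leq\nu^+(\Phi_\tau^{-1}(A))\leq\liminf_{\varepsilon\to0}\frac{\nu_\tau(A^\varepsilon\setminus A)}{\varepsilon}\,.$$
By optional stopping, $\E(\nu_\tau(A^\varepsilon\setminus A))=\nu(A^\varepsilon\setminus A)$. Fatou's lemma, along a sequence of $\varepsilon$'s realizing $\nu^+(A)$, then gives
$$\frac{b-u}{b-a}\,Is_\nu(a)+\frac{u-a}{b-a}\,Is_\nu(b)\leq\nu^+(A)\,.$$
We conclude by taking the infimum over $A$.
\end{proof}
\bigskip

\end{document}
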